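\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{\Large\textbf{A SHORT PROOF THAT GENERALISED PRISMS ARE SUBTRANSITIVE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take two orbits of a finite group of isometries of $\mathbb R^d$, and lift one of them into a parallel hyperplane of $\mathbb R^{d+1}$. Ivan, Leader and Walters proved that the resulting `prism' lies in a single orbit of a finite group of isometries in some higher dimension. The new group can be chosen soluble if the old one is, and then the prism is Ramsey by a theorem of K\v r\'i\v z.

In this note we give a simpler proof of their theorem. It uses only the map that swaps the two factors of $\mathbb R^d\times\mathbb R^d$, and its only calculation is the parallelogram law.
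\end{abstract}

\section{Introduction}

We say that a finite set $X\subset\mathbb R^d$ is \textit{Ramsey} if, given any number of colours, every colouring of a Euclidean space of high enough dimension has a colour class containing a copy of $X$. (All copies in this note are congruent copies.) The study of these sets goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS}, who proved that each of them lies on a sphere.

The main source of examples is symmetry. A set is \textit{subtransitive} if a copy of it lies in one orbit of a finite group of isometries of some Euclidean space, and \textit{subsoluble} if this group can be chosen to be soluble. K\v r\'i\v z \cite{K} proved that every subsoluble set is Ramsey. By work of Karamanlis \cite{KAR} and Behague \cite{B}, this covers almost all of the classical examples, including simplices and isosceles trapezia. Leader, Russell and Walters \cite{LRW} conjectured that the Ramsey sets are exactly the subtransitive ones. A recent preprint \cite{O} announces that every subtransitive set is indeed Ramsey, but that the converse fails.

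Our concern here is with a theorem of Ivan, Leader and Walters \cite{ILW}. For $X,Y\subset\mathbb R^d$ and $\lambda\neq0$, the \textit{prism of height $\lambda$} on $X$ and $Y$ is $(X\times\{0\})\cup(Y\times\{\lambda\})$. They showed that, when $X$ and $Y$ are orbits of the same finite group $G$, every such prism is subtransitive, and is subsoluble if $G$ is soluble. Their proof joins $x\in X$ to $y\in Y$ by $n+1$ equally spaced points, forms the product of the orbits of these points, and takes the union of its cyclic shifts. This union is an orbit of $G\wr C_{n+1}$, inside which they locate the prism of height $\|x-y\|/\sqrt n$. A second construction then supplies the remaining heights.

We know of no other proof of this theorem. Moore \cite{MO} and Mirabi \cite{MI} have since shown that every pyramid on a Ramsey base is Ramsey, Mirabi by means of the same cyclic construction, but their arguments concern colourings and do not produce a transitive set.

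Our aim is to show that one can work with just two orbits throughout. The theorem is immediate when the height happens to equal $\|x-y\|$. So instead of constructing prisms of smaller and smaller height, we leave the height alone and change $\|x-y\|$. The key point is that any two orbits can be embedded, with their relative position intact, in two new orbits that come closer to each other.

The note is arranged as follows. Section 2 contains the proof, a comparison with that of \cite{ILW}, and an application to sets with more than two layers. Section 3 contains two questions.

We write $Gx$ for the orbit of $x$ under $G$, and $C_n$ for the cyclic group of order $n$. For a set $A$ and a point $p$ we abbreviate $A\times\{p\}$ to $(A,p)$, and similarly for longer products. We always take $d\geq1$.

\section{Bringing two orbits together}

Here is the precise statement, which is Theorem 1 of \cite{ILW}. The final assertion that $Z$ is Ramsey comes from the theorem of K\v r\'i\v z quoted above; we use no other outside result.

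\begin{theorem}[Ivan, Leader and Walters]\label{t:main}
Let $X$ and $Y$ be orbits of a finite group $G$ of isometries of $\mathbb R^d$, and let $\lambda\neq0$. Then $Z=(X,0)\cup(Y,\lambda)$ is subtransitive. If $G$ is soluble then $Z$ is subsoluble, and hence Ramsey.
\end{theorem}

The hypothesis $\lambda\neq 0$ is needed: the orbits $\{-1,1\}$ and $\{0\}$ of the group $\{\pm1\}$ make up three collinear points, and these lie on no sphere.

The proof has two steps, which use the same group. We first deal with one special height, and then reduce every height to that one.

\begin{proof}
Let $G^*$ be the group of isometries of $\mathbb R^d\times\mathbb R^d$ generated by $G\times G$ and the swap $(u,v)\mapsto(v,u)$. It contains $G\times G$ with index 2, so it is finite, and it is soluble if $G$ is. Clearly
\begin{equation}\label{e:orbit}
\text{the $G^*$-orbit of $(u,v)$ contains both $(Gu,v)$ and $(Gv,u)$.}
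\end{equation}

Pick $x\in X$ and $y\in Y$. If $\|x-y\|=|\lambda|$ then we are done: by \eqref{e:orbit}, the orbit of $(x,y)$ contains $(X,y)\cup(Y,x)$, which is a copy of $Z$.

In general, take any $m\in\mathbb R^d$, and let $X^*$ and $Y^*$ be the $G^*$-orbits of
\[
x^*=(x,m)\qquad\text{and}\qquad y^*=(m,y).
\]
By \eqref{e:orbit} they contain $(X,m)$ and $(Y,m)$ respectively. So the prism $(X^*,0)\cup(Y^*,\lambda)$ contains $(X,m,0)\cup(Y,m,\lambda)$, which is a copy of $Z$. We are therefore free to replace $G,x,y$ by $G^*,x^*,y^*$. Writing $m=\frac12(x+y)+w$, we have
\begin{equation}\label{e:half}
\|x^*-y^*\|^2=\|x-m\|^2+\|m-y\|^2=\tfrac12\|x-y\|^2+2\|w\|^2 .
\end{equation}
Thus a replacement with $w=0$ halves $\|x-y\|^2$. As $\lambda\ne0$, we can repeat this until $\|x-y\|^2\leq\lambda^2$. One further replacement, with $w$ chosen to make \eqref{e:half} equal to $\lambda^2$, puts us in the case already settled.
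\end{proof}

To see the proof at work, let $G=\{\pm1\}$ act on $\mathbb R$, with $x=1$ and $y=3$, so that $Z$ is an isosceles trapezium. For $\lambda=2$ no replacement is needed, and the copy of $Z$ consists of $(\pm1,3)$ and $(\pm3,1)$. For $\lambda=\sqrt2$ we take $m=2$, since $x^*=(1,2)$ and $y^*=(2,3)$ are at distance $\sqrt2$. The copy of $Z$ now consists of $(\pm1,2,2,3)$ and $(\pm3,2,1,2)$, all in one orbit of $(G^*)^*$.

Let us spell out what is borrowed and what is saved. The group $G^*$ is the wreath product $G\wr C_2$, and wreath products were used to build soluble transitive sets in both \cite{B} and \cite{ILW}. Our special case $\|x-y\|=|\lambda|$ is the case $n=1$ of \cite[Lemma 3]{ILW}. Both proofs exploit the fact that subdividing a segment decreases the sum of the squared lengths; indeed, if several replacements with $w=0$ are written out in coordinates then the equally spaced points of \cite{ILW} reappear.

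The new step is the replacement, which reduces the theorem to another instance of itself. It shows that the trivial case $n=1$ is all that one needs. So there is no chain of intermediate orbits to construct, no union of cyclic shifts to prove transitive, and no long product in which to locate the prism and compute its height. Because $m$ is arbitrary we reach the required height exactly, so the second construction \cite[Lemma 2]{ILW} is not needed either. Nor do we need to make $G$ linear, or to treat $\lambda<0$ or $x=y$ separately.

We end this section with an application. Since $G^*$ contains $G\times\{\mathrm{id}\}$, and each step merely appends constant coordinates to $X$ and to $Y$, the proof gives a little more than was stated (as does the construction of \cite{ILW}). Namely, the final group acts on some $\mathbb R^d\times\mathbb R^s$ and contains $G\times\{\mathrm{id}\}$, and the copy of $Z$ has the form $(X,a)\cup(Y,b)$ with $\|a-b\|=|\lambda|$. This allows us to keep adding layers.

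\begin{corollary}\label{c:layers}
Let $X_1,\dots,X_r$ be orbits of a finite group $G$ of isometries of $\mathbb R^d$, and let $v_1,\dots,v_r$ be affinely independent points of a Euclidean space. Then $\bigcup_{i=1}^r(X_i,v_i)$ is subtransitive, and it is subsoluble if $G$ is soluble.
\end{corollary}

\begin{proof}
We show by induction on $r$ that there are points $p_1,\dots,p_r$ in some $\mathbb R^s$, with $\|p_i-p_j\|=\|v_i-v_j\|$ for all $i,j$, such that $\bigcup_i(X_i,p_i)$ lies in one orbit $W$ of a finite group of isometries $H\supseteq G\times\{\mathrm{id}\}$, with $H$ soluble if $G$ is. This is trivial for $r=1$.

Suppose that we have such $p_i$, $W$ and $H$ for the first $r-1$ layers. Drop the perpendicular from $v_r$ to the affine hull of $v_1,\dots,v_{r-1}$. Let $\lambda>0$ be its length, and let $q$ be the point in the affine hull of $p_1,\dots,p_{r-1}$ that corresponds to its foot. As $H$ contains $G\times\{\mathrm{id}\}$, the set $(X_r,q)$ lies in one orbit $W'$ of $H$. By Theorem~\ref{t:main}, in the form just noted, some set $(W,a)\cup(W',b)$ with $\|a-b\|=\lambda$ lies in one orbit of a finite group that contains $H\times\{\mathrm{id}\}$ and is soluble if $H$ is. The points $(p_1,a),\dots,(p_{r-1},a),(q,b)$ are as required.
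\end{proof}

Taking $G$ to be trivial, we recover the fact that every simplex is subsoluble, due to Karamanlis \cite{KAR} (who in fact obtains an abelian group). With K\v r\'i\v z's theorem this gives the result of Frankl and R\"odl \cite{FR} that every simplex is Ramsey.

\section{Open Problems}

Each replacement with $w=0$ doubles the dimension and halves $\|x-y\|^2$. So for fixed $X\neq Y$ and small $\lambda$ we finish in dimension of order $\lambda^{-2}$, as do Ivan, Leader and Walters. For isosceles trapezia, on the other hand, Behague's construction \cite{B} stays in $\mathbb R^3$. We do not know the true rate of growth in general. Are there orbits $X$ and $Y$ for which dimension of order $\lambda^{-2}$ is necessary?

There is also the boundary case $\lambda=0$. Behague \cite{B} asked whether a set with a transitive symmetry group, on which some soluble group of symmetries has two orbits, must be subsoluble. Our argument embeds such a set in the union of two orbits of a finite soluble group that are as close together as we please. However, by \eqref{e:half} it never makes the two chosen points coincide, and it makes no use of the transitivity of the whole set. Can that extra symmetry be used to close the gap?

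\end{document}
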